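\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{url,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{fact}[lemma]{Fact}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\Hit}{\textsc{Hit}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{An Elementary Approximation for General Scheduling\\ on Identical Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the general scheduling problem, $n$ jobs are to be run on identical machines with preemption
and migration so as to minimize $\sum_j g_j(C_j)$, where $C_j$ is the completion time of job $j$
and each $g_j$ is an arbitrary non-decreasing cost function. Moseley gave an
$O(\log\log nP)$-approximation, where $P$ is the ratio of the largest job size to the smallest,
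and Bansal and Batra improved the ratio to $O(1)$. Both proofs rest on quasi-uniform sampling.

This paper gives a short, self-contained proof of a constant ratio that uses no sampling and no
geometric set cover theory. A knapsack cover relaxation is rounded deterministically, by one local
ratio recursion and three totally unimodular linear programs.
\end{abstract}

\section{Introduction}

When jobs compete for a pool of machines, some of them must wait, and different jobs suffer
differently from waiting. It is therefore useful to have one algorithm that works however the
cost of delay is measured.

\head{Scheduling Model:} There are $m$ identical machines and $n$ jobs, all available at time $0$.
Job $j$ has a size $p_j$ and its own non-negative, non-decreasing cost function $g_j$. A job may be
interrupted and later continued on any machine. The \emph{general scheduling problem} (GSP) asks
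for a schedule whose completion times $C_j$ minimize $\sum_j g_j(C_j)$. With weights $w_j$ and due
dates $d_j$, the special cases include the following.
\begin{itemize}
\item \textbf{Powers of Completion Time:} $g_j(t)=w_jt^k$.
\item \textbf{Weight of Late Jobs:} $g_j(t)=w_j$ if $t>d_j$, and $g_j(t)=0$ otherwise.
\item \textbf{Weighted Tardiness:} $g_j(t)=w_j\max\{0,t-d_j\}$.
\end{itemize}

The first guarantee for multiple machines is the main theorem of Moseley~\cite{Moseley19}: a
randomized algorithm with expected ratio $O(\log\log nP)$ and expected polynomial running time.
Its proof introduces job cover inequalities and rounds them in many randomized phases. Bansal and
Batra~\cite{BB21} then obtained ratio $O(1)$. They reduce GSP to covering demands on a line by
trapezoids, lift that problem to a multi-cover problem in the plane, and bound the union complexity
of the resulting shapes by Davenport--Schinzel sequences. The rounding itself is delegated to the
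quasi-uniform sampling theorem for weighted geometric multi-cover~\cite{Var10,CGKS12,BP16}.

\head{Results:} This paper gives an elementary proof of the following theorem, which contains
Moseley's theorem and matches the bound of Bansal and Batra up to the value of the constant.

\begin{theorem}\label{thm:main}
GSP on identical machines with preemption and migration has a deterministic polynomial time
$1700$-approximation algorithm.
\end{theorem}

The contribution is the proof, and the constant has not been optimized. The only results used
without proof are textbook facts on maximum flows, total unimodularity and the ellipsoid method.

\head{Overview of Technical Contributions:} Sections~\ref{sec:deadline} and~\ref{sec:lp} are known
material, proved again here for completeness. The test for feasible deadlines is
Moseley's~\cite{Moseley19}. The reduction to trapezoids and its relaxation are those of Bansal and
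Batra~\cite{BB21}, and use the cost doubling of Bansal and Pruhs~\cite{BP14} and the knapsack cover
inequalities of Carr et al.~\cite{CFLP00}.

The rounding follows the plan of Chakrabarty, Grant and K\"onemann~\cite{CGK10} for covering by
\emph{rectangles}. They treat items that meet a demand single-handedly by a factor $2$ algorithm
for priority line cover. They sort the other items by height into powers of two, round each class
on its own, and sum the errors as a geometric series. The first half of this plan extends directly
to trapezoids, and we give it in local ratio form~\cite{BBFNS01}. The second half breaks down. A
sloped side passes through many powers of two, so one trapezoid could be paid for in many classes.
This is the obstacle that Bansal and Batra identify, and overcome by quasi-uniform sampling.

The new observation is that the obstacle disappears because the sides have slope $\pm1$. On such a
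side, the height above a point $b$ is the distance from $b$ to an endpoint of the trapezoid. So the
sides with height about $s$ above $b$ have their endpoints in a few dyadic intervals of length
$s/2$. As $s$ varies, the dyadic intervals containing a given endpoint form a path in a binary
tree, and such paths give a totally unimodular matrix. Thus \emph{all scales can be rounded at
once}. The lifting to the plane, the union complexity bound and the sampling theorem are then not
needed. The method of~\cite{BB21} remains the more general one, since it also handles other shapes.

\head{Other Related Work}

\head{Single Machine.} The first constant ratio for GSP is due to Bansal and Pruhs~\cite{BP14},
and a ratio of $4+\epsilon$ is given in~\cite{CMSV17}. In quasi-polynomial time there is an
approximation scheme~\cite{AHMVW17}, and a $(2+\epsilon)$-approximation when jobs have release
dates~\cite{ARW25}.

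\head{Identical Machines.} If preemption or migration is forbidden, then no finite ratio is
possible in polynomial time unless $\mathrm{P}=\mathrm{NP}$~\cite{Moseley19}.

\section{Preliminaries}

As in~\cite{Moseley19}, sizes are positive integers and time is divided into slots $(t-1,t]$. In a
slot, a machine runs at most one job and a job runs on at most one machine. The values $g_j(t)$ are
rationals given by an oracle. Polynomial time means polynomial in $n$ and the bit lengths of the
sizes and cost values. We may assume $m\le n$. Let $\opt$ be the optimal cost and let
$H=\sum_jp_j$. Slots in which all machines are idle can be deleted, so some optimal schedule ends
by time $H$.

Write $a^+=\max\{a,0\}$, and $y(S)=\sum_{i\in S}y_i$ for a vector $y$ and a set $S$. The next fact
combines the theorems of Ghouila-Houri and of Hoffman and Kruskal~\cite[Chapter~19]{Sch86}.

\begin{fact}\label{fact:tu}
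Let $M$ be a $0/1$ matrix. Suppose that every subset of its rows can be given signs so that the
signed sum has all entries in $\{-1,0,1\}$. Then $M$ is totally unimodular, and for every integer
vector $d$ all vertices of $\{z: Mz\ge d,\ 0\le z\le 1\}$ are integral.
\end{fact}

\section{Meeting Given Deadlines}\label{sec:deadline}

This section shows that it is enough to choose a deadline for each job. The flow network in the
proof is classical~\cite{Horn74}.

\begin{theorem}[\cite{Moseley19}]\label{thm:flow}
Integer deadlines $C_1,\dots,C_n\in[0,H]$ can all be met if and only if
\begin{equation}\label{eq:cut}
\sum_j\min\{p_j,(C_j-b)^+\}\ \ge\ H-mb\qquad\text{for every integer }b\ge0 .
\end{equation}
In that case a schedule meeting them can be found in polynomial time.
\end{theorem}

\begin{proof}
At least $H-mb$ units of work are done after time $b$, and job $j$ accounts for at most
$\min\{p_j,(C_j-b)^+\}$ of them. So \eqref{eq:cut} is necessary.

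Now assume \eqref{eq:cut}. Join a source to each job $j$ with capacity $p_j$, job $j$ to each slot
$t\le C_j$ with capacity $1$, and each slot to a sink with capacity $m$. Consider a cut with
exactly $b$ slots on the source side. These slots contribute $mb$. Job $j$ contributes $p_j$ if it
is on the sink side, and at least $(C_j-b)^+$ otherwise. By \eqref{eq:cut} the cut has capacity at
least $H$, so there is a flow of value $H$.

To find a schedule, cut time at the deadlines and merge the slots of each resulting interval into
one node, adding up capacities. This network has $O(n)$ nodes and still has a flow of value $H$.
Compute an integral one. In an interval of $\Delta$ slots it gives at most $\Delta$ units to each
job and at most $m\Delta$ units in total. Lay these amounts end to end and cut the sequence into
pieces of length $\Delta$, one per machine~\cite{McN59}. No amount exceeds $\Delta$, so no job runs
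on two machines at once.
\end{proof}

\section{Linear Program with Knapsack Cover Inequalities}\label{sec:lp}

For each job $j$, divide $[0,H]$ into intervals called \textbf{items}. Start with $u=0$. By binary
search find the largest integer $r\in(u,H]$ with $g_j(r)\le2g_j(u+1)$, and create the item $[u,r]$
with cost $g_j(r)$. If $r<H$, repeat with $u=r$. The value $g_j(u+1)$ more than doubles from each
item to the next, so the set $I$ of all items has polynomial size.

Let $i=[u_i,r_i]$ be an item of job $j$, and let $c_i$ be its cost. Its \textbf{supply} $f_i(b)$ at
a point $b$ is the length of $[u_i,r_i]\cap[b,b+p_j]$. With $\ell_i=u_i-p_j$ and
$h_i=\min\{p_j,r_i-u_i\}$, we have
\begin{equation}\label{eq:trap}
f_i(b)=\min\{h_i,\ b-\ell_i,\ r_i-b\}^+\qquad\text{and}\qquad r_i-\ell_i\ge2h_i .
\end{equation}
That is, $f_i$ is a trapezoid with base $[\ell_i,r_i]$ and height $h_i$. Write
$f_S=\sum_{i\in S}f_i$.

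Let $B$ consist of the non-negative numbers among $u_i$, $r_i$, $u_i-p_j$ and $r_i-p_j$, over all
jobs $j$ and their items $i$. Call $S\subseteq I$ a \textbf{cover} if $f_S(b)\ge H-mb$ for all
$b\in B$. Since $0,H\in B$ and each $f_i$ is linear between consecutive points of $B$, a cover
satisfies this inequality for all $b\ge0$.

\begin{lemma}[\cite{BB21}]\label{lem:reduce}
Some cover costs at most $4\,\opt$. Any cover $S$ can be turned in polynomial time into a schedule
of cost at most $c(S)$.
\end{lemma}

\begin{proof}
For $b\ge0$, the term $\min\{p_j,(C_j-b)^+\}$ in \eqref{eq:cut} is the length of
$[0,C_j]\cap[b,b+p_j]$. Given optimal completion times $C_j\le H$, take all items $i$ of each job
$j$ with $u_i<C_j$. Their union contains $[0,C_j]$, so by \eqref{eq:cut} this gives a cover. The
items taken for $j$ cost at most $\sum_i2g_j(u_i+1)\le4g_j(C_j)$, because the values $g_j(u_i+1)$
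at least double and the last is at most $g_j(C_j)$.

Conversely, a cover $S$ contains an item of every job, since $f_S(0)\ge H$ and the items of $j$
supply at most $p_j$ together. Let $C_j$ be the largest $r_i$ among the items of $j$ in $S$. These
items do not overlap and lie in $[0,C_j]$, so \eqref{eq:cut} holds. Also $\sum_jg_j(C_j)\le c(S)$.
Now apply Theorem~\ref{thm:flow}.
\end{proof}

For $A\subseteq I$, let $V_A(b)=H-mb-f_A(b)$ be the demand that $A$ leaves at $b$. The linear
program minimizes $c\cdot x$ over $x\in[0,1]^I$ subject to the \textbf{knapsack cover inequalities}
\begin{equation}\label{eq:kc}
\sum_{i\in I\setminus A}\min\{f_i(b),V_A(b)\}\,x_i\ \ge\ V_A(b)
\qquad\text{for all }A\subseteq I\text{ and }b\in B\text{ with }V_A(b)>0 .
\end{equation}
The indicator vector of a cover satisfies \eqref{eq:kc}. Indeed, its items outside $A$ supply at
least $V_A(b)$, and if one of these supplies is truncated, then that term suffices by itself.

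\head{Note on Solving the LP:} Only one set $A$ will be needed, so the standard device
of~\cite{CFLP00} applies. Call $x\in[0,1]^I$ \textbf{good} if it satisfies \eqref{eq:kc} for the
set $A=\{i:x_i\ge1/85\}$.

\begin{lemma}\label{lem:lp}
A good vector $x$ with $c\cdot x\le4\,\opt$ can be found in polynomial time.
\end{lemma}

\begin{proof}
Scale the costs to integers. For an integer $\lambda$, run the ellipsoid method~\cite{GLS88} on the
polytope given by $x\in[0,1]^I$, $c\cdot x\le\lambda$ and \eqref{eq:kc}. At a query point $x$, test
the first two conditions and the at most $|B|$ inequalities for $A=\{i:x_i\ge1/85\}$. If a test
fails, it provides a separating hyperplane. Otherwise stop, as $x$ is good. In polynomial time the
run either finds a good $x$ of cost at most $\lambda$ or shows that the polytope is empty. The
latter is impossible if some cover costs at most $\lambda$. Binary search on $\lambda$ therefore
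finds a good $x$ that costs no more than the cheapest cover, and Lemma~\ref{lem:reduce} applies.
\end{proof}

\section{The Rounding Algorithm}\label{sec:alg}

Let $x$ be given by Lemma~\ref{lem:lp}. The algorithm buys $A=\{i:x_i\ge1/85\}$. From now on
\emph{item} means a member of $I\setminus A$. Put $y_i=85x_i\in[0,1)$ for each item, and write
$V(b)=V_A(b)$. Since $x$ is good,
\begin{equation}\label{eq:slack}
\sum_i y_i\min\{f_i(b),V(b)\}\ \ge\ 85\,V(b)\qquad\text{for all }b\in B\text{ with }V(b)>0 .
\end{equation}
The remaining task is to find a cheap set $S$ of items with $f_S(b)\ge V(b)$ for all $b\in B$.

\head{Informal Description and Intuition:} If $y$ puts a full unit of weight on items that each
meet the demand at $b$ alone, then the algorithm buys one of them. Otherwise nearly all of
\eqref{eq:slack} comes from supplies below $V(b)$. For these, the algorithm forms groups of similar
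items and buys from each group as many items as $y$ does, rounded down. At a point $b$, rounding
down loses $O(s)$ among the supplies of order $s$. Over all powers of two $s<V(b)$ the loss is
$O(V(b))$, which the factor $85$ absorbs.

\subsection{Formal Description}

\noindent\textbf{Large Supplies:} Let $N(b)=\{i:f_i(b)\ge V(b)\}$, and let $B^*$ be the set of
$b\in B$ with $V(b)>0$ and $y(N(b))\ge1$. For $U\subseteq B^*$ and item costs $w\ge0$, the
procedure $\Hit(U,w)$ returns $\emptyset$ if $U=\emptyset$, and otherwise does the following.
\begin{enumerate}
\item Choose $b^*\in U$ maximizing $V(b^*)$, and then $i^*\in N(b^*)$ minimizing $w_{i^*}$. Obtain
$w'$ from $w$ by subtracting $w_{i^*}$ from the cost of each item in $N(b^*)$.
\item Let $T=\{i^*\}\cup\Hit(U\setminus\{b^*\},w')$.
\item Among the items of $T\cap N(b^*)$, keep one with smallest $\ell_i$ and one with largest
$r_i$, and delete the others from $T$. Return $T$.
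\end{enumerate}

\head{Small Supplies:} A \textbf{scale} is a number $s\in\{1,2,4,\dots\}$. A \textbf{dyadic
interval} is an interval $Q=[a2^e,(a+1)2^e)$ with integers $a$ and $e\ge-1$, and $|Q|$ is its
length. Define three families of \textbf{groups}:
\begin{align*}
F(s,b)&=\{i:\ s\le h_i<2s,\ f_i(b)\ge s\} &&\text{for scales $s$ and $b\in B$,}\\
L(Q)&=\{i:\ \ell_i\in Q,\ h_i\ge4|Q|\} &&\text{for dyadic intervals $Q$,}\\
R(Q)&=\{i:\ r_i\in Q,\ h_i\ge4|Q|\} &&\text{for dyadic intervals $Q$.}
\end{align*}
For each family separately, compute an optimal vertex of the linear program
\begin{equation}\label{eq:grp}
\min\big\{c\cdot z:\ 0\le z\le1,\ \ z(G)\ge\lfloor y(G)\rfloor
\text{ for every group $G$ of the family}\big\}.
\end{equation}
Let $S_F$, $S_L$ and $S_R$ be the supports of the three vertices.

\head{Output:} Let $S=\Hit(B^*,c)\cup S_F\cup S_L\cup S_R$. Return the schedule that
Lemma~\ref{lem:reduce} builds from $A\cup S$.

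\section{Feasibility and Cost of the Algorithm}

The two parts of the rounding have the following guarantees, which are proved in
Sections~\ref{sec:large} and~\ref{sec:small}.

\begin{lemma}\label{lem:large}
The set $T$ returned by $\Hit(U,w)$ meets $N(b)$ for every $b\in U$, and $w(T)\le2\,w\cdot y$.
\end{lemma}

\begin{lemma}\label{lem:small}
For each of the three families, the program \eqref{eq:grp} has polynomial size and integral
vertices. Hence $S_F$, $S_L$ and $S_R$ each cost at most $c\cdot y$, and
$|S\cap G|\ge\lfloor y(G)\rfloor$ for every group $G$.
\end{lemma}

\head{Feasibility:} The first step is to show that seven groups account for all supplies of a given
scale at a given point.

\begin{lemma}\label{lem:seven}
Fix $b\in B$ and a scale $s$, and let $X_s=\{i:s\le f_i(b)<2s\}$. Then $S$ contains at least
$y(X_s)/7-1$ items $i$ with $f_i(b)\ge s/2$.
\end{lemma}

\begin{proof}
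Consider the group $F(s,b)$, the groups $R(Q)$ for the three dyadic intervals $Q$ of length $s/2$
that meet $[b+s,b+2s]$, and the groups $L(Q)$ for the three that meet $[b-2s,b-s]$.

These seven groups contain $X_s$. Indeed, let $i\in X_s$. If $h_i<2s$, then $i\in F(s,b)$.
Otherwise $h_i\ge2s=4|Q|$, and by \eqref{eq:trap} one of $r_i-b$ and $b-\ell_i$ equals
$f_i(b)\in[s,2s)$. So $i$ is in one of the other six groups.

Every member $i$ of these groups has $f_i(b)\ge s/2$. For $F(s,b)$ this holds by definition. If
$i\in R(Q)$, then $h_i\ge2s$ and $s/2\le r_i-b\le5s/2$, and so
$b-\ell_i\ge2h_i-(r_i-b)\ge3s/2$. Thus all three terms of the minimum in \eqref{eq:trap} are at
least $s/2$. The case $i\in L(Q)$ is symmetric.

One of the seven groups $G$ has $y(G)\ge y(X_s)/7$, and $S$ contains at least $y(G)-1$ of its
members by Lemma~\ref{lem:small}.
\end{proof}

\begin{lemma}\label{lem:feasible}
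The set $A\cup S$ is a cover.
\end{lemma}

\begin{proof}
Fix $b\in B$ with $V=V(b)>0$. We must show that $f_S(b)\ge V$. If $b\in B^*$, this follows from
Lemma~\ref{lem:large}. Otherwise $y(N(b))<1$, so the items with $0<f_i(b)<V$ contribute at least
$84V$ to \eqref{eq:slack}. Supplies at $b$ are integers, so each of these items lies in $X_s$ for
some scale $s<V$. Hence $\sum_{s<V}2s\,y(X_s)\ge84V$, where the sum is over scales.

Let $k_s$ be the number of items $i\in S$ with $f_i(b)\ge s/2$. Item $i$ is counted for the scales
$s\le2f_i(b)$, and these sum to at most $4f_i(b)$. Likewise the scales below $V$ sum to at most
$2V$. By Lemma~\ref{lem:seven},
\[
4f_S(b)\ \ge\ \sum_{s<V}s\,k_s\ \ge\ \frac17\sum_{s<V}s\,y(X_s)-\sum_{s<V}s\ \ge\ 6V-2V\ =\ 4V.
\qedhere
\]
\end{proof}

\head{Cost and Running Time:} By Lemmas~\ref{lem:large}, \ref{lem:small} and~\ref{lem:lp},
\[
c(A\cup S)\ \le\ 85\sum_{i\in A}c_ix_i+(2+3)\,c\cdot y\ \le\ 425\,c\cdot x\ \le\ 1700\,\opt .
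\]
By Lemmas~\ref{lem:feasible} and~\ref{lem:reduce}, the algorithm returns a schedule of at most this
cost. The procedure $\Hit$ makes at most $|B|$ recursive calls, and every other step has been shown
to take polynomial time. No step is random. This proves Theorem~\ref{thm:main}.

\subsection{Proof of Lemma~\ref{lem:large}: Two Items Suffice at the Largest Demand}
\label{sec:large}

Use induction on $|U|$, the case $U=\emptyset$ being trivial. Note that $w'\ge0$ and $w'_{i^*}=0$.
So after step~2 the set $T$ meets $N(b)$ for all $b\in U$, and $w'(T)\le2\,w'\cdot y$.

Suppose step~3 deletes an item $i\in N(b)$ with $b\in U$ and $b\le b^*$. Let $i'\in N(b^*)$ be the
kept item with smallest left endpoint. Since $V(b^*)\ge V(b)$,
\[
h_{i'}\ge V(b^*)\ge V(b),\qquad r_{i'}-b\ge r_{i'}-b^*\ge V(b^*)\ge V(b),\qquad
b-\ell_{i'}\ge b-\ell_i\ge V(b).
\]
Hence $i'\in N(b)$. If $b\ge b^*$, the kept item with largest right endpoint lies in $N(b)$ by
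symmetry. So $T$ still meets every $N(b)$ after step~3. Now $|T\cap N(b^*)|\le2\le2y(N(b^*))$, and
therefore
\[
w(T)=w'(T)+w_{i^*}|T\cap N(b^*)|\ \le\ 2\,w'\cdot y+2w_{i^*}\,y(N(b^*))=2\,w\cdot y .\tag*{$\Box$}
\]

\subsection{Proof of Lemma~\ref{lem:small}: Rounding All Scales at Once}\label{sec:small}

Only scales and dyadic lengths up to $H$ give non-empty groups, so ignore the larger ones. Arrange
each family as a rooted forest in which the groups containing any given item form a \emph{vertical
path}, meaning a possibly empty segment of a leaf-to-root path.
\begin{itemize}
\item For each $s$, link the groups $F(s,b)$ into a chain in order of $b$. Item $i$ appears in only
one chain, which is determined by $h_i$. It appears there consecutively, because
$\{b:f_i(b)\ge s\}$ is an interval.
\item Let the parent of $R(Q)$ be $R(Q')$, where $Q'\supset Q$ is the dyadic interval of twice the
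length. Item $i$ lies in $R(Q)$ exactly when $r_i\in Q$ and $1/2\le|Q|\le h_i/4$, and these groups
form a vertical path. Treat the groups $L(Q)$ in the same way.
\end{itemize}
Each item lies in $O(|B|+\log H)$ groups, so the non-empty groups can be listed in polynomial time.

The matrix of \eqref{eq:grp} has a row for each non-empty group and a column for each item. Given a
subset of the rows, sign each of them by the parity of its number of ancestors within the subset.
The signs alternate along every vertical path, so each column of the signed sum is $-1$, $0$ or
$1$. By Fact~\ref{fact:tu} the vertices of \eqref{eq:grp} are integral. Since $z=y$ is feasible, an
optimal vertex costs at most $c\cdot y$. \hfill$\Box$

\section{Conclusion}

A constant ratio for GSP on identical machines follows from a local ratio recursion and total
unimodularity. The reason is that the sloped sides in the covering problem have slope $\pm1$, so
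their scales line up with a dyadic tree. It would be interesting to obtain a ratio close to the
$4+\epsilon$ known for one machine, or a constant ratio without solving a linear program. The
argument here also depends on a common release time, which is what makes the cuts in
Theorem~\ref{thm:flow} a one-parameter family.

\end{document}
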